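\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\codim{\operatorname{codim}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rank{\operatorname{rank}}
\newcommand\depth{\operatorname{depth}}
\newcommand\grade{\operatorname{grade}}
\newcommand\pd{\operatorname{pd}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Kos{\operatorname{Kos}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
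\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}
\title[Multiple sections of Buchsbaum-Rim sheaves]{A short proof of the
structure theorems for multiple sections of Buchsbaum-Rim sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Nagel and Peterson described the degeneracy locus $S$ of a
multiple section of a Buchsbaum-Rim sheaf and its top-dimensional part $X$.
They decided when these schemes are equidimensional or Cohen-Macaulay,
found arithmetically Gorenstein schemes among them, and gave a free
resolution of $X$.

We give a short proof of these theorems. Where the sheaf is locally free,
we cut the Eagon-Northcott complex in two and replace each part by a
complex of free modules. The acyclicity lemma shows first that the map
connecting the two parts extends to the whole spectrum, and then that its
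mapping cone is the desired resolution. No terms have to be cancelled, and
the construction works over any Noetherian ring. The properties of $S$ and
$X$ are read off from it. As an application we obtain a sufficient
condition for the resolution to be minimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If a map of vector bundles drops rank in the expected codimension, the
Eagon-Northcott complex resolves the structure sheaf of its degeneracy
locus. For reflexive sheaves, or on the level of graded modules, this
complex need not be exact, and the locus may acquire extra components.
Migliore, Nagel and Peterson \cite{MNP} found a class of sheaves for which
one can nevertheless say exactly what happens. Our aim is to give a short
and complete proof of their two main theorems. We first describe the
setting.

\begin{definition} \label{setting}
Let $R$ be a standard graded Gorenstein algebra of dimension $n+1$ over a
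field, and let $Z = \Proj R$. Let $\ffi \colon F \to G$ be a homomorphism
of graded free modules of ranks $f$ and $g$, and put $r = f-g$. Suppose
that the $g \times g$ minors of $\ffi$ generate a proper ideal $\fa$ of
codimension $r+1$. Then $B = \ker \ffi$ is a {\it Buchsbaum-Rim module},
and its sheafification is a {\it Buchsbaum-Rim sheaf}.

A {\it multiple section} is a homomorphism $\psi \colon P \to B$, where $P$
is graded free of rank $t$ and $1 \leq t < r$. Its {\it degeneracy locus}
$S \subset Z$ is defined by the ideal $I$ of $t \times t$ minors of
$P \to B \subset F$. We assume that $S$ has codimension $c = r-t+1$. The
{\it top-dimensional part} $X$ of $S$ is defined by the intersection $I_X$
of the primary components of $I$ of codimension $c$.
\end{definition}

After a section of standard material, section three constructs the
resolution. The result is \cite[Theorem 5.8]{MNP}.

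\begin{theorem} \label{main-resolution}
For $k \geq 1$ put
\begin{align*}
A_k &= \bigoplus_{\substack{i+2j = k+t-1 \\ t \leq i+j \leq \frac{r+t-1}{2}}}
\wedge^i F^* \otimes S_j(G)^* \otimes S_{i+j-t}(P), \\
C_k &= \bigoplus_{\substack{i+2j = r+1-t-k \\ i+j \leq \frac{r-t}{2}}}
\wedge^i F \otimes S_j(G) \otimes S_{r-t-i-j}(P) \otimes \wedge^f F^*
\otimes \wedge^g G,
\end{align*}
where $i, j \geq 0$. Then there is a graded free resolution
$$
0 \to A_r \oplus C_r \to \cdots \to A_1 \oplus C_1 \to
I_X \otimes \wedge^t P^* \to 0.
$$
Here $A_r = 0$ exactly when $r+t$ is even, $C_1 = 0$ exactly when $r+t$ is
odd, $C_k = 0$ for $k > c$, and
$C_c = S_{r-t}(P) \otimes \wedge^f F^* \otimes \wedge^g G$.
\end{theorem}

In section four we read off the module $I_X/I$ and the intermediate local
cohomology of $R/I$ and $R/I_X$. This leads to \cite[Theorem 4.7]{MNP}. As
in that paper, embedded components count as components, also in the word
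``equidimensional''.

\begin{theorem} \label{main-properties}
In the setting of Definition \ref{setting} the following statements hold.
\begin{itemize}
\item[(a)] For $r = n$, the scheme $S$ is equidimensional and locally
Cohen-Macaulay.
\item[(b)] $S$ is equidimensional precisely when $r+t$ is odd or $r = n$.
For $r < n$, the scheme $X$ is locally Cohen-Macaulay precisely when it is
arithmetically Cohen-Macaulay.
\item[(c)] Suppose $r+t$ is odd. Then $X = S$, and this scheme is
arithmetically Cohen-Macaulay precisely when $t = 1$. Its type is then at
most $1 + \binom{r/2+g-1}{g-1}$.
\item[(d)] Suppose $r+t$ is even.
\begin{itemize}
\item[(i)] $X$ is arithmetically Cohen-Macaulay precisely when $t \leq 2$.
For $t = 1$ it is arithmetically Gorenstein. For $t = 2$ its type is at
most $r - 1 + \binom{r/2+g-1}{g-1} (\frac{r}{2} - 1)$.
\item[(ii)] For $r < n$, the codimensions of the components of $S$ are
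$r-t+1$ and $r+1$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof in \cite{MNP} runs in the opposite order. It computes local
cohomology from a non-exact Eagon-Northcott complex, using inductions on
general hyperplane sections. It then finds the homology of that complex and
of its dual, builds a much larger resolution, and cancels terms by
comparing it with resolutions of Ext modules. The details of the
cancellation are omitted there. We need none of these steps. We use the
Eagon-Northcott complex only on the complement $U$ of $V(\fa)$, where it is
acyclic. Its lower and upper parts are quasi-isomorphic on $U$ to free
complexes $A$ and $C$ with the terms displayed above. The key observation
is that the complex $\Hom(C,A)$ is short enough for the acyclicity lemma to
apply to it. This is why the differential joining the two parts on $U$
comes from a map $C \to A$ over $R$.

Several ingredients are due to others. The Koszul bicomplexes from which
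$A$ and $C$ are cut out, and the duality between exterior powers that we
use, appear in the work of Bruns and Vetter \cite{BV} and of Ichim and
Vetter \cite{IV}. These authors compute the homology of the non-exact
complex over Noetherian rings, and they credit an earlier gluing of Koszul
bicomplexes to Herzog and Martsinkovsky \cite{HM}. The case $r = 3$,
$t = 1$ of the theorems goes back to Migliore and Peterson \cite{MP}. For
$t = 1$ and even $r$, Kustin \cite{Kustin} constructed the resolution, with
its maps, over very general rings. Related constructions of Gorenstein
algebras were given by Kleppe and Peterson \cite{KP}. Closest to our proof
is the work of Kustin, Polini and Ulrich \cite{KPU}, which concerns the
case $g = 1$. They resolve both $I$ and its unmixed part by the mapping
cone of an explicit map between the total complexes of two double
complexes, and the value of a truncation parameter decides which ideal is
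resolved. Our construction shares both features with theirs. What we add is
the existence argument for the connecting map, which covers all $g$ and $t$
and requires no formula for the map. In return, we do not obtain such a
formula.

The last section gives an application: the resolution is minimal if $\ffi$
and $\psi \colon P \to B$ are minimal homomorphisms.

\section{Preliminaries}

Unless stated otherwise, $R$ is any commutative Noetherian graded ring,
possibly with the trivial grading. We fix a complex
$$
P \stackrel{\psi}{\longrightarrow} F \stackrel{\ffi}{\longrightarrow} G
$$
of graded free modules of ranks $t, f, g \geq 1$, with maps of degree zero,
such that $t < r = f-g$. As above, $c = r-t+1$, and $\fa$ and $I$ are the
ideals of maximal minors of $\ffi$ and $\psi$. Our assumptions are
\begin{align}
\grade \fa &\geq r+1, \label{H1} \\
\grade I &\geq c. \label{H2}
\end{align}
We write $(-)^*$ for the $R$-dual and put
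$$
M = \coker \ffi, \quad J = I : \fa^{\infty}, \quad
\Delta = \wedge^f F^* \otimes \wedge^g G, \quad
U = \Spec R \setminus V(\fa).
$$
A free module and the sheaf it defines on $U$ are denoted by the same
letter. On $U$ the map $\ffi$ is surjective. Its kernel $\cB$ is therefore
a subbundle of $F$ of rank $r$, with $(\wedge^r \cB)^* \cong \Delta$.
Exterior multiplication gives isomorphisms
\begin{equation} \label{duality}
\wedge^v \cB \otimes \Delta \cong (\wedge^{r-v} \cB)^*.
\end{equation}
\medskip

\noindent {\it The acyclicity lemma}
\medskip

We use two basic facts about local cohomology. First, \eqref{H1} means that
$H^i_{\fa}(R) = 0$ for $i \leq r$. Second, if
$H^0_{\fa}(N) = H^1_{\fa}(N) = 0$, then $N = \Gamma(U, \widetilde{N})$. In
particular the latter holds for free modules.

A complex is {\it acyclic} if it has no homology in positive degrees. We
need the following easy form of the acyclicity lemma of Peskine and Szpiro
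\cite{PS}.

\begin{lemma} \label{acyclicity}
Let $L \colon 0 \to L_s \to \cdots \to L_0$ be a complex of finitely
generated free modules with $s \leq r+1$. If $L$ is acyclic on $U$, then
$L$ is acyclic, and $H^i_{\fa}(H_0(L)) = 0$ for $i \leq r-s$.
\end{lemma}

\begin{proof}
The case $s = 0$ is \eqref{H1}. Let $s > 0$ and $N = \coker(L_2 \to L_1)$.
By induction, $H_k(L) = 0$ for $k \geq 2$, and $H^i_{\fa}(N) = 0$ for
$i \leq r-s+1$. This range includes $i = 0$. Since $H_1(L)$ is a submodule
of $N$ supported in $V(\fa)$, it vanishes. The cohomology sequence of
$0 \to N \to L_0 \to H_0(L) \to 0$ gives the last assertion.
\end{proof}
\medskip

\noindent {\it Koszul complexes}
\medskip

Let $\partial$ be the Koszul differential of $\ffi$ on
$\wedge F \otimes S(G)$, that is, the $S(G)$-linear antiderivation
extending $\ffi$. This complex is the direct sum of the strands
$$
\Kos(w) \colon \quad 0 \to \wedge^w F \to \wedge^{w-1} F \otimes G \to
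\cdots \to F \otimes S_{w-1}(G) \to S_w(G) \to 0.
$$
The next lemma is classical; see \cite[A2.6]{E}. Its second part is needed
only in Section \ref{sec-cohomology}.

\begin{lemma} \label{koszul}
\begin{itemize}
\item[(a)] On $U$, the inclusion $\wedge^w \cB \subset \wedge^w F$ is a
quasi-isomorphism $\wedge^w \cB \to \Kos(w)$.
\item[(b)] For $1 \leq w \leq r$, the complex $\Kos(w)$ is exact except at
$\wedge^w F$ and $S_w(G)$. Its cohomology at $S_w(G)$ is $S_w(M)$, and this
module has support $V(\fa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Locally on $U$ we have $F = \cB \oplus G$, and $\ffi$ is the
projection. Then $\wedge F \otimes S(G)$ is the tensor product of
$\wedge \cB$ with the Koszul complex on the variables of the polynomial
ring $S(G)$. The latter complex resolves the ground ring.

(b) By (a) and \eqref{duality}, the complex $\Kos(r-w)^* \otimes \Delta^*$
is a resolution of $\wedge^w \cB$ on $U$. So it can be spliced with
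$\Kos(w)$ to an exact complex on $U$ of length $r+1$. As
$\Gamma(U,\cO_U) = R$, this is the restriction of a complex of free
$R$-modules ending in $\Kos(w)$. That complex is acyclic by Lemma
\ref{acyclicity}. The last map of $\Kos(w)$ is the standard presentation of
$S_w(M)$. Symmetric powers commute with passage to residue fields, so
$S_w(M)$ has the same support as $M$, namely $V(\fa)$.
\end{proof}
\medskip

\noindent {\it The Eagon-Northcott complex on $U$}
\medskip

Let $p_1, \ldots, p_t$ be a homogeneous basis of $P$ and $x_1, \ldots, x_t$
the dual basis. Put $D_j(P) = S_j(P^*)^*$. As a graded free module,
$D_j(P)$ is isomorphic to $S_j(P)$ in every characteristic. The $x_i$ act
on $S(P^*)$ by multiplication and on $D(P) = \bigoplus_j D_j(P)$ by the
transposed maps. Hence the operator
$$
\eps = \sum_{i=1}^t (\psi(p_i) \wedge - ) \otimes x_i
$$
acts on the tensor product of $\wedge F \otimes S(G)$ with either $S(P^*)$
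or $D(P)$. We have $\eps^2 = 0$ because the $x_i$ commute, and
$\partial \eps + \eps \partial = 0$ because $\ffi \psi = 0$. Both
$\partial$ and $\eps$ annihilate $\psi(p_1) \wedge \cdots \wedge \psi(p_t)$.

The Eagon-Northcott complex $\cE$ of $\psi^* \colon \cB^* \to P^*$ on $U$
is the dual of
\begin{equation} \label{EN-dual}
\wedge^t P \xrightarrow{\wedge^t \psi} \wedge^t \cB
\xrightarrow{\ \eps\ } \wedge^{t+1} \cB \otimes P^*
\xrightarrow{\ \eps\ } \cdots \xrightarrow{\ \eps\ }
\wedge^r \cB \otimes S_{r-t}(P^*).
\end{equation}
Thus $\cE_0 = \wedge^t P^*$, and for $1 \leq k \leq c$ we get from
\eqref{duality}
\begin{equation} \label{EN-terms}
\cE_k = (\wedge^{k+t-1} \cB)^* \otimes D_{k-1}(P) \cong
\wedge^{c-k} \cB \otimes D_{k-1}(P) \otimes \Delta.
\end{equation}
For $\beta \in \wedge^v \cB$ and $b \in \cB$ we have
$\beta \wedge (b \wedge \alpha) = (-1)^v (b \wedge \beta) \wedge \alpha$.
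So, in the second description, the differential $\cE_k \to \cE_{k-1}$ is
$(-1)^{c-k} \eps$ for $k \geq 2$. We change the isomorphisms
\eqref{EN-terms} by signs so that it becomes $\eps$.

The theorem of Eagon and Northcott (\cite{EN}, \cite[Theorem A2.10]{E})
concerns a $t \times r$ matrix over a Noetherian ring whose ideal of
maximal minors has grade at least $r-t+1$ or is the unit ideal. It says
that the Eagon-Northcott complex of the matrix resolves the quotient by
this ideal. We apply it locally, noting that $\cB$ is locally a direct
summand of $F$. By \eqref{H2} we obtain:
\begin{equation} \label{EN-exact}
\cE \text{ is a resolution of } (R/I) \otimes \wedge^t P^* \text{ on } U.
\end{equation}

\begin{lemma} \label{top-part}
In the setting of Definition \ref{setting}, conditions \eqref{H1} and
\eqref{H2} hold. For each $\fp \in U \cap V(I)$ the ring $(R/I)_{\fp}$ is
Cohen-Macaulay of codimension $c$. Moreover, $J = I_X$.
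\end{lemma}

\begin{proof}
Grade and codimension agree since $R$ is Cohen-Macaulay. By
\eqref{EN-exact} we have $\pd (R/I)_{\fp} \leq c \leq \codim I_{\fp}$, so
the second claim follows from the Auslander-Buchsbaum formula. Thus the
associated primes of $I$ in $U$ have codimension $c$, whereas those in
$V(\fa)$ have codimension at least $r+1 > c$. Saturating with respect to
$\fa$ removes exactly the components belonging to the latter primes.
\end{proof}

\begin{remark}
In \cite{MNP} the ideal $I$ is defined by the image of
$\wedge^t B^* \to \wedge^t P^*$. This gives the same ideal, because the
cokernel of $F^* \to B^*$ is $\Ext^2(M,R)$, which vanishes by \eqref{H1}.
\end{remark}

\section{The resolutions of the degeneracy loci}

We cut $\cE$ at a place determined by an integer $m$ with
$t \leq m \leq r-1$. Put
$$
a = m-t+1, \qquad \ell = 2m-t+1.
$$
Let $\cE_{\leq a}$ be the subcomplex of $\cE$ formed by the terms $\cE_k$
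with $k \leq a$, and let $\cE_{>a}$ be the quotient. We replace the
exterior powers of $\cB$ by Koszul strands, using \eqref{EN-dual} for the
lower part and \eqref{EN-terms} for the upper part.

\begin{definition} \label{def-AC}
Let $A$ be the dual of the complex
$$
A^* = \wedge^t P \ \oplus\ \bigoplus_{w=t}^{m} \Kos(w) \otimes S_{w-t}(P^*).
$$
Here $\wedge^t P$ has cohomological degree $0$, and the summand involving
$\wedge^i F \otimes S_j(G)$ has cohomological degree $i+2j-t+1$. Let
$$
C = \bigoplus_{v=0}^{r-m-1} \Kos(v) \otimes D_{r-t-v}(P) \otimes \Delta,
$$
where the summand involving $\wedge^i F \otimes S_j(G)$ has homological
degree $c-i-2j$. The differential is $\wedge^t \psi$ on $\wedge^t P$. It is
$\partial$ on the last strand of each sum, and $\partial + \eps$ on the
other strands.
\end{definition}

These are complexes of free $R$-modules by the identities noted above. The
complex $A$ occupies the degrees $0, \ldots, \ell$, and $C$ occupies the
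degrees $\ell-r+2, \ldots, c$. We record that
\begin{equation} \label{ends}
\begin{gathered}
H_0(A) = (R/I) \otimes \wedge^t P^*, \\
A_{\ell} = S_m(G)^* \otimes D_{m-t}(P), \qquad
C_c = D_{r-t}(P) \otimes \Delta.
\end{gathered}
\end{equation}

On $U$, the inclusions $\wedge^w \cB \subset \wedge^w F$ define maps of
complexes $(\cE_{\leq a})^* \to A^*$ and $\cE_{>a} \to C$. Filtering by
strands and applying Lemma \ref{koszul}(a), we see that both are
quasi-isomorphisms. On an affine scheme, a quasi-isomorphism of bounded
complexes of vector bundles is a homotopy equivalence. Dualizing the first
map, we therefore have maps
$$
\pi \colon A|_U \to \cE_{\leq a}, \qquad \iota \colon \cE_{>a} \to C|_U
$$
which are homotopy equivalences on every affine open subset of $U$. In
degree zero, $\pi$ is the identity.

Let $e \colon \cE_{>a} \to \cE_{\leq a}$ be the map that was lost in
cutting. It is the differential $\cE_{a+1} \to \cE_a$ on $\cE_{a+1}$, and
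it is zero on the other terms. The main step of the proof is to extend $e$.
This step does not use \eqref{H2}.

\begin{proposition} \label{gluing}
There are homomorphisms of graded $R$-modules
$\theta \colon C_k \to A_{k-1}$ such that $d_A \theta + \theta d_C = 0$
and, on $U$, $\pi \theta \iota = e$.
\end{proposition}

\begin{proof}
Let $T$ be the complex of free modules with
$$
T_q = \bigoplus_k \Hom(C_k, A_{k-1+q}), \qquad
d_T(h) = d_A h + (-1)^q h\, d_C \quad (h \in T_q).
$$
A non-zero summand has $k \geq \ell-r+2$ and $k-1+q \leq \ell$. Hence
$$
T_q = 0 \quad \text{for } q > r-1.
$$
Let $\cT$ be the complex of sheaves on $U$ formed in the same way from
$\cE_{>a}$ and $\cE_{\leq a}$. Here a non-zero summand has $k \geq a+1$ and
$k-1+q \leq a$. Hence $\cT_q = 0$ for $q > 0$. Since $\cE$ is a complex,
$e$ is a global section of $H_0(\cT) = \ker(\cT_0 \to \cT_{-1})$.

The map $T|_U \to \cT$, $h \mapsto \pi h \iota$, is a quasi-isomorphism,
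because $\pi$ and $\iota$ are locally homotopy equivalences. So the complex
$0 \to T_{r-1} \to \cdots \to T_0$ is acyclic on $U$. By Lemma
\ref{acyclicity}, the module $N = \coker(T_1 \to T_0)$ satisfies
$H^0_{\fa}(N) = H^1_{\fa}(N) = 0$. Thus $N$, like the free module $T_{-1}$,
equals its module of sections over $U$. By left exactness the same is true
for $H_0(T) = \ker(N \to T_{-1})$. Therefore $h \mapsto \pi h \iota$
induces an isomorphism
$$
H_0(T) \cong \Gamma(U, H_0(\cT)).
$$
Take for $\theta$ a cycle in $T_0$ that is mapped to $e$.

It remains to consider the grading. The set $U$ is covered by the spectra
of the graded rings obtained by inverting one maximal minor of $\ffi$. Over
these rings $\pi$, $\iota$, $e$ and all differentials are homogeneous of
degree zero. So we may replace $\theta$ by its homogeneous component of
degree zero.
\end{proof}

We write $L = A \oplus_{\theta} C$ for the mapping cone of $\theta$. Its
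terms are $L_k = A_k \oplus C_k$, and its differential is
$(x,y) \mapsto (d_A x + \theta y, d_C y)$. There is an exact sequence of
complexes, split in each degree,
\begin{equation} \label{cone}
0 \to A \to L \to C \to 0.
\end{equation}

\begin{proposition} \label{resolution}
\begin{itemize}
\item[(a)] If $m = \lfloor \frac{r+t}{2} \rfloor$, then $L$ is a graded
free resolution of $(R/I) \otimes \wedge^t P^*$ of length at most $r+1$.
\item[(b)] If $m = \lfloor \frac{r+t-1}{2} \rfloor$, then $L$ is a graded
free resolution of $(R/J) \otimes \wedge^t P^*$ of length at most $r$.
\end{itemize}
\end{proposition}

\begin{proof}
Both values satisfy $t \leq m \leq r-1$. In case (a) we have
$\ell \in \{r, r+1\}$, and in case (b) we have $\ell \in \{r-1, r\}$. So
$C$ lies in positive degrees, and $L_0 = \wedge^t P^*$. The length of $L$
is $\max\{\ell, c\}$, which is bounded as claimed since $c \leq r$.

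On $U$ we have maps of complexes
$$
L = A \oplus_{\theta} C \xleftarrow{\ 1 \oplus \iota\ }
A \oplus_{\theta \iota} \cE_{>a} \xrightarrow{\ \pi \oplus 1\ }
\cE_{\leq a} \oplus_{e} \cE_{>a} = \cE.
$$
They are quasi-isomorphisms by the five lemma, and they are the identity in
degree zero. By \eqref{EN-exact} and Lemma \ref{acyclicity}, $L$ is
acyclic. Write $H_0(L) = (R/I') \otimes \wedge^t P^*$. Then $I'$ agrees
with $I$ on $U$, and it contains $I$ by \eqref{ends}. So
$I \subset I' \subset J$.

In case (a) we have $C_1 = 0$, hence $I' = I$. In case (b), Lemma
\ref{acyclicity} gives $H^0_{\fa}(R/I') = 0$, hence $I' = J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-resolution}]
We have $J = I_X$ by Lemma \ref{top-part}. Take the complex $L$ of
Proposition \ref{resolution}(b) and omit $L_0$. For
$m = \lfloor \frac{r+t-1}{2} \rfloor$ we have
$r-m-1 = \lfloor \frac{r-t}{2} \rfloor$. As $D_j(P) \cong S_j(P)$, the
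modules $A_k$ and $C_k$ of Definition \ref{def-AC} are those of the
theorem. Finally, $\ell = r$ if $r+t$ is odd and $\ell = r-1$ if $r+t$ is
even. So the last assertions follow from \eqref{ends} and the ranges of
degrees occupied by $A$ and $C$.
\end{proof}

\begin{example}
Let $P = R$ and let $r$ be odd. Then $m = r-m-1 = \frac{r-1}{2}$ in
Proposition \ref{resolution}(b). The cut is exactly in the middle, and
$C_k = A_{r-k}^* \otimes \Delta$. For $r = 3$ the two halves are
$G^* \to F^* \to R$ and its twisted dual, and we obtain the resolution
$$
0 \to \Delta \to G^* \oplus (F \otimes \Delta) \to
F^* \oplus (G \otimes \Delta) \to J \to 0
$$
found in \cite{MP}.
\end{example}

\section{The cohomology of the loci} \label{sec-cohomology}

For the rest of the paper we work in the setting of Definition
\ref{setting}, and $\fm$ is the irrelevant maximal ideal of $R$. Recall
that $J = I_X$. Everything in this section comes from the sequence
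\eqref{cone} and its dual. We first compare $S$ and $X$, as in
\cite[Proposition 4.5]{MNP}.

\begin{proposition} \label{difference}
If $r+t$ is odd, then $I = J$. If $r+t$ is even and $s = \frac{r-t}{2}$,
then
$$
J/I \cong S_s(M) \otimes S_s(P) \otimes \Delta \otimes \wedge^t P.
$$
In this case the associated primes of $I$ are those of $J$ together with
the minimal primes of $\fa$, and the latter have codimension $r+1$.
\end{proposition}

\begin{proof}
If $r+t$ is odd, the two values of $m$ in Proposition \ref{resolution}
coincide, so $I = J$. Let $r+t$ be even, and take $L$ as in part (b) of
that proposition. Then $r-m-1 = s \geq 1$. The map $C_2 \to C_1$ is the
last map of $\Kos(s)$, tensored with $D_s(P) \otimes \Delta$. Hence
$H_1(C) = S_s(M) \otimes D_s(P) \otimes \Delta$. Since $H_1(L) = 0$, the
sequence \eqref{cone} yields
$$
0 \to H_1(C) \to (R/I) \otimes \wedge^t P^* \to
(R/J) \otimes \wedge^t P^* \to 0.
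$$
This proves the formula.

In particular, $J/I$ has support $V(\fa)$. So the minimal primes of $\fa$
are associated to $J/I$, hence to $R/I$. Conversely, let $\fp$ be
associated to $R/I$. If $\fp \in U$, then $\fp$ is associated to $R/J$, and
all associated primes of $R/J$ arise in this way. If $\fp \supset \fa$,
then the Auslander-Buchsbaum formula and Proposition \ref{resolution}(a)
give
$$
r+1 \leq \codim \fp = \depth R_{\fp} = \pd (R/I)_{\fp} \leq r+1,
$$
so $\fp$ is a minimal prime of $\fa$ of codimension $r+1$.
\end{proof}

Next we compute the cohomology.

\begin{proposition} \label{ext}
Let $(I',m)$ be $(I, \lfloor \frac{r+t}{2} \rfloor)$ or
$(J, \lfloor \frac{r+t-1}{2} \rfloor)$. Then for $k > c$
$$
\Ext^k(R/I', R) \cong
\begin{cases}
S_w(M) \otimes S_{w-t}(P^*) \otimes \wedge^t P^* &
\text{if } k = 2w-t+1,\ t \leq w \leq m, \\
0 & \text{otherwise.}
\end{cases}
$$
\end{proposition}

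\begin{proof}
The complex $C^*$ vanishes in degrees above $c$. So the dual of
\eqref{cone} gives
$$
\Ext^k(R/I',R) \otimes \wedge^t P = H^k(L^*) \cong H^k(A^*)
\quad \text{for } k > c.
$$
Let $Y_w$ be the quotient of $A^*$ obtained by deleting the strands with
index greater than $w$. Thus $Y_{t-1} = \wedge^t P$ and $Y_m = A^*$. For
$t \leq w \leq m$, the kernel of $Y_w \to Y_{w-1}$ is the strand
$\Kos(w) \otimes S_{w-t}(P^*)$. It begins in degree $w-t+1 < c$. By Lemma
\ref{koszul}(b), its only other cohomology is $S_w(M) \otimes S_{w-t}(P^*)$
in degree $2w-t+1$. The connecting homomorphism into this module is zero,
because $Y_{w-1}$ vanishes in degrees $\geq 2w-t$. Hence, in degrees above
$c$, passing from $Y_{w-1}$ to $Y_w$ changes the cohomology only in degree
$2w-t+1$, where it replaces $0$ by $S_w(M) \otimes S_{w-t}(P^*)$. The claim
follows by induction on $w$.
\end{proof}

\begin{remark}
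Let $R(\alpha)$ be the canonical module of $R$, and let $(-)^{\vee}$ be the
graded dual over the ground field. Local duality turns Proposition
\ref{ext} into
$$
H^{n+t-2w}_{\fm}(R/I') \cong S_w(M)^{\vee} \otimes S_{w-t}(P) \otimes
\wedge^t P\, (-\alpha) \quad \text{for }
\max\{t, \tfrac{r+1}{2}\} \leq w \leq m,
$$
and all other modules $H^j_{\fm}(R/I')$ with $j < \dim R/I'$ vanish. These
are the cohomology formulas of \cite[Propositions 4.2(a) and 4.5]{MNP}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main-properties}]
If $r = n$, then $V(\fa) = \{\fm\}$, and Lemma \ref{top-part} gives (a). If
$r < n$, then the primes of codimension $r+1$ in Proposition
\ref{difference} are points of $Z$. So that proposition gives the first
sentence of (b), the equality $X = S$ in (c), and (d)(ii).

Now let $L$ be the resolution in Proposition \ref{resolution}(b). Recall
that $\ell = r$ if $r+t$ is odd and $\ell = r-1$ if $r+t$ is even. Since
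$c = r-t+1$, we have $\ell \leq c$ exactly when $t = 1$, or $t = 2$ and $r$
is even.

{\it Case 1: $\ell > c$.} By Proposition \ref{ext} with $w = m$, the module
$\Ext^{\ell}(R/J,R)$ has support $V(\fa)$. So every prime
$\fp \supset \fa$ contains $J$ and satisfies
$\pd (R/J)_{\fp} > c = \codim J_{\fp}$. By the Auslander-Buchsbaum formula,
$(R/J)_{\fp}$ is not Cohen-Macaulay. Thus $X$ is not arithmetically
Cohen-Macaulay. If $r < n$, we can take for $\fp$ a point of $Z$, and $X$
is not even locally Cohen-Macaulay.

{\it Case 2: $\ell \leq c$.} Then $L$ has length $c = \codim J$. So $X$ is
arithmetically Cohen-Macaulay, and hence locally Cohen-Macaulay. Its type
is the minimal number of generators of $\Ext^c(R/J,R)$, which is at most
$\rank C_c + \rank A_c$. If $t = 1$ and $r$ is odd, then $\ell < c$. Hence
$A_c = 0$ and $\rank C_c = 1$, and $X$ is arithmetically Gorenstein. In the
two remaining cases $r$ is even, $\ell = c$ and $m = r/2$. By \eqref{ends}
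the type is at most
$$
\binom{r-1}{t-1} + \binom{r/2+g-1}{g-1} \binom{r/2-1}{t-1}.
$$
For $t = 1$ and $t = 2$ these are the bounds in (c) and (d)(i).

The two cases together prove the rest of (b), (c) and (d).
\end{proof}

\section{An application to minimality}

For $t = 1$ and even $r$, Kustin \cite{Kustin} proved that the resolution
is minimal when the section is not a minimal generator of $B$. Some
condition of this kind is necessary; see \cite[Remark 5.10]{MNP}. Because
Proposition \ref{gluing} holds over any Noetherian ring and makes no
assumption on the grade of $I$, we can apply it to a generic multiple
section. This extends the criterion to all $r$ and $t$.

\begin{proposition}
Suppose that $\ffi(F) \subset \fm G$ and $\psi(P) \subset \fm B$. Then
$\theta$ can be chosen so that the resolutions in Proposition
\ref{resolution} and Theorem \ref{main-resolution} are minimal.
\end{proposition}

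\begin{proof}
The entries of $d_A$ and $d_C$ lie in $\fm$, so it suffices to find a map
$\theta$ with entries in $\fm$. Choose homogeneous generators $b_j$ of $B$,
and write $\psi(p_i) = \sum_j z_{ij} b_j$ with $z_{ij} \in \fm$ homogeneous
of degree $\deg p_i - \deg b_j$. Let $R' = R[y_{ij}]$ be a polynomial ring
with variables of these degrees. Over $R'$ define
$\psi'(p_i) = \sum_j y_{ij} b_j$. Then $\ffi \psi' = 0$, and \eqref{H1}
holds over $R'$ by flatness.

The map $\psi'$ preserves a second grading, in which the $y_{ij}$ and the
$p_i$ have degree $1$, while $R$, $F$ and $G$ lie in degree $0$.
Proposition \ref{gluing} gives a map $\theta'$ over $R'$. By the last
paragraph of its proof, we may assume that $\theta'$ preserves both
gradings. In the second grading, the basis elements of $A$ have degree at
most $m-t$, and those of $C$ have degree at least $m-t+1$. Hence the
entries of $\theta'$ lie in the ideal generated by the $y_{ij}$.

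Now substitute $y_{ij} \mapsto z_{ij}$. The bundle $\cB$ does not involve
the $y_{ij}$, and the substitution carries $A$, $C$, $\pi$, $\iota$ and $e$
for $\psi'$ to the corresponding objects for $\psi$. So it carries
$\theta'$ to a map $\theta$ as in Proposition \ref{gluing}, with all
entries in $\fm$.
\end{proof}

\end{document}
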